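\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\fL}{\mathfrak L}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\st}[2]{\medskip\noindent{\bf #1}\ {\it #2}\medskip}

\begin{document}
\title[Exceptional zeros in degrees ten and twelve]{Exceptional zeros of Rankin--Selberg $L$-functions on $\GL(2)\times\GL(5)$ and $\GSp(4)\times\GL(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction}

This article establishes the standard zero-free region, with no exceptional zero, for two families of Rankin--Selberg $L$-functions, of degrees $10$ and $12$. The first contains $L(s,f\times\Pi)$ for every holomorphic newform $f$ of weight at least $2$ and {\it every} cusp form $\Pi$ on $\GL(5)$. The second consists of spinor $L$-functions of $\GSp(4)$ twisted by cusp forms on $\GL(3)$. Both factors are allowed to vary.

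Fix a number field $F$. A {\it cusp form} on $\GL(n)$ will be a unitary cuspidal automorphic representation $\pi$ of $\GL(n,\A_F)$, and $C(\pi)$ is its analytic conductor. We say that $L(s,\pi\times\pi')$ has the {\it standard zero-free region} if it has no zero at all in
$$
\Re s\ \ge\ 1-\frac{c}{\log\big(C(\pi)C(\pi')(2+|\Im s|)\big)},
$$
where $c>0$ is effective and depends only on $F$. A real zero in such a region is called an {\it exceptional}, or {\it Landau--Siegel}, zero.

Following Goldfeld, Hoffstein and Lieman ([GHL94]), such zeros were excluded for cusp forms on $\GL(2)$ and $\GL(3)$ by Hoffstein and Ramakrishnan ([HRa95]) and Banks ([Ba97]). Ramakrishnan and Wang ([RW03]) proved that on $\GL(2)\times\GL(2)$ they can come only from abelian factors. (For the abelian problem see [O26], which is not needed here.) Luo ([Lu23]) treated $\GL(2)\times\GL(3)$, and Thorner ([Th25]) pairs of symmetric powers of Hilbert modular forms. The work closest to ours is that of Thorner and Zhao ([TZ26]). Their list includes $\sym^4(\pi')\times\pi$ and $\sym^3(\pi')\times\sym^2(\pi)$ for twist-inequivalent non-dihedral forms $\pi,\pi'$ on $\GL(2)$. In all these families, any factor of degree greater than $3$ is a lift from $\GL(2)$ or $\GL(3)$. We drop that restriction for the two families just named.

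\st{Theorem A}{Let $\pi$ and $\Pi$ be cusp forms on $\GL(2)$ and $\GL(5)$, with $\Pi$ not a character twist of $\sym^4(\pi)$. Suppose that at least one of $\pi,\Pi$ is tempered at its unramified finite places. Then $L(s,\pi\times\Pi)$ has the standard zero-free region.}

A cusp form $\Sigma$ on $\GL(4)$ is of {\it symplectic type} if it is the transfer of a generic cusp form on $\GSp(4)$. If $\nu$ is the central character of the latter, then $\Lambda^2(\Sigma)\otimes\nu^{-1}=1\boxplus\Pi_\Sigma$, with $\Pi_\Sigma$ an isobaric representation of $\GL(5)$. Our second result assumes nothing about temperedness.

\st{Theorem B}{Let $\Sigma$ be a cusp form on $\GL(4)$ of symplectic type, and $\pi$ a cusp form on $\GL(3)$. Then $L(s,\Sigma\times\pi)$ has the standard zero-free region, except possibly when $\pi$ and $\Pi_\Sigma$ are twists of $\sym^2(\sigma)$ and $\sym^4(\sigma)$ for one and the same cusp form $\sigma$ on $\GL(2)$.}

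For holomorphic forms Theorem A needs no hypothesis.

\st{Corollary C}{Let $F$ be totally real, and let $\pi$ be generated by a Hilbert newform whose weights are at least $2$ and of the same parity. Then $L(s,\pi\times\Pi)$ has the standard zero-free region for every cusp form $\Pi$ on $\GL(5)$.}

One expects the same conclusion for all pairs of cusp forms, and we do not prove that. The pairs excluded above lead to the symmetric fifth power $L$-function of a form on $\GL(2)$, which our method does not reach. We have also been unable to remove the temperedness hypothesis from Theorem A; see Remark 4.4.

The analytic input is the following. The terms {\it moderate} and {\it admissible} are defined in section 1. Admissibility means holomorphy in $\Re s>19/20$, together with a bound near $s=1$ that is polynomial in the conductors. The conditions $(C_2)$ and $(C_3)$, given in section 3, say that the Satake parameters at a place are not too special.

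\st{Theorem D}{Let $\Pi$ be a self-dual cusp form on $\GL(5)$ with trivial central character, and $\sigma$ a cusp form on $\GL(2)$ not of solvable polyhedral type. Let $0\le k\le3$, and if $k$ is odd let $\sigma$ have trivial central character. Put $\rho_k=\sym^k(\sigma)\otimes\omega_\sigma^{-\lfloor k/2\rfloor}$, and assume that $\Pi$ and $\rho_k$ are moderate. If $k\ge2$, assume that $(C_k)$ holds at one place $v\notin S$. Then $L^S(s,\Pi\times\rho_k;\Lambda^2\otimes{\rm st})$ is admissible of order $0$.}

No bound is needed on the norm of $v$.

Here is how the proofs go. As in [HRa95] and [RW03], we look for a positive Dirichlet series which is divisible by the given $L$-function to a power exceeding the order of its pole. As in [TZ26], the series need not come from a single isobaric representation. In Theorem A one reduces to self-dual forms with trivial central characters. Let $\tau$, $V$, $V_2$ be the traces of the Satake parameters of $\pi$, $\Pi$, $\Lambda^2\Pi$. Descent to $\GSp(4)$ shows that $1+V+V_2\ge0$. For tempered $\pi$ we use
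$$
(1+V+V_2)(2+\tau)(1+\tau)^2\ \ge\ 0 .
$$
The corresponding Euler product contains $\zeta_F(s)$ six times and $L(s,\pi\times\Pi)$ seven times. Its difficult factors are those of Theorem D. It remains to find the places required by that theorem, and the exceptional zero itself supplies them. If there were no such place, all Satake parameters would lie in a small set, and on that set other polynomials are non-negative and give the contradiction directly.

Theorem D is proved with Eisenstein series on groups of type $D_5,E_6,E_7,E_8$. The idea of excluding a pole because its residue would have a non-unitary local component is Kim's ([K99]), and is used throughout [KSh02a]. We test unitarity by a theorem of Barbasch and Moy. The use of the Maass--Selberg relation to bound $L$-functions is taken from Gelbart and Lapid ([GL06]); we need a version that is uniform in the cusp form.

\section{\bf Preliminaries on Landau--Siegel zeros}

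All implied constants are effective and depend at most on $F$. Let $\fL\gg1$ be a parameter. Let $S$ be a finite set of places, containing the archimedean ones and those dividing $6D_F$, such that $\sum_{v\in S,\,v\nmid\infty}\log q_v\ll\fL$. A cusp form of bounded degree is {\it moderate} if it is unramified outside $S$ and the logarithm of its analytic conductor is $O(\fL)$.

\st{Definition 1.1}{An Euler product $D(s)$ over the places outside $S$, absolutely convergent for large $\Re s$, is admissible of order $p$ if $(s-1)^pD(s)$ continues holomorphically to $\Re s>19/20$ and is bounded by $e^{O(\fL)}$ on the disc $|s-1|\le1/50$.}

Orders add under multiplication. The next lemma is a local form of the one in [GHL94], and needs no functional equation.

\st{Lemma 1.2}{Let $D(s)$ be admissible of order $p=O(1)$, and suppose that $\log D(s)$ has non-negative coefficients. If $D$ has a zero of order greater than $p$ at a real point $\beta\in(19/20,1)$, then $1-\beta\gg1/\fL$.}

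{\it Proof.} By Landau's theorem the series for $D$, and hence that for $\log D$, converges in $\Re s>1$. So $D$ has no zero there, and $D\ge1$ and $D'\le0$ on $(1,\infty)$. Put $f(s)=(s-1)^pD(s)$, $s_0=1+1/500$ and $R=8/500$. Then $|f(s)/f(s_0)|\le e^{O(\fL)}$ for $|s-s_0|\le R$. By [Ti86, \S3.9, Lemma $\alpha$],
$$
\frac{f'}{f}(s)=\sum_{|\varrho-s_0|\le R/2}\frac1{s-\varrho}+O(\fL)\qquad(|s-s_0|\le R/4),
$$
where $\varrho$ runs over the zeros of $f$. We may assume that $\delta=(2p+1)(1-\beta)$ is less than $1/500$. At $s=1+\delta$ every term of the sum has positive real part, so
$$
\frac1{(4p+2)(1-\beta)}=\frac{p+1}{\delta+1-\beta}-\frac p\delta\ \ll\ \fL.\qquad\qed
$$

A zero $\beta+i\gamma$ of $L(s,\pi\times\pi')$ is a real zero of $L(s,\pi\times\pi'\otimes|\cdot|^{i\gamma})$. The hypotheses of our theorems are unchanged by this twist, and there are no zeros in $\Re s\ge1$ ([Sh81]). It therefore suffices to consider real zeros $\beta<1$. We take $\fL=\log(3C(\pi)C(\pi'))$, and the smallest $S$ for which both forms are moderate. From now on {\it exceptional} means $1-c/\fL<\beta<1$, where $c$ will be decreased a bounded number of times.

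\section{\bf Preliminaries on automorphic $L$-functions}

Let $\pi_1,\pi_2$ be moderate. Rankin--Selberg theory, the conductor bound of [BH97] and the convexity bound give the following.

\medskip\noindent(2.1)\ {\it $L^S(s,\pi_1\times\tilde\pi_2)$ is admissible of order $1$ if $\pi_1\simeq\pi_2$. It is admissible of order $0$ if $\pi_1\not\simeq\pi_2\otimes|\cdot|^{it}$ for all real $t$.}\medskip

Removing Euler factors does not remove zeros. We also use two known cases, in which the constants are absolute once the discriminant of the base field is included in the conductors. For the first see [HT22] and [TZ26, Proposition 1.1(7)]. The second is [TZ26, Theorem 1.7].

\medskip\noindent(2.2)\ {\it If $\pi_1,\pi_2$ are self-dual and $t\ne0$, then $L(s,\pi_1\times\pi_2\otimes|\cdot|^{it})$ has no exceptional zero.}

\medskip\noindent(2.3)\ {\it If $\pi_1\otimes\psi\simeq\pi_1$ and $\pi_2\otimes\psi\not\simeq\pi_2$ for some character $\psi$, then $L(s,\pi_1\times\pi_2)$ has no exceptional zero.}\medskip

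Suppose that $\pi_1,\pi_2$ have different degrees. Let $E/F$ be a tower of cyclic extensions, of bounded degree and unramified outside $S$, over which both stay cuspidal. Then $\log D_E\ll\fL$. By [AC89], $L(s,\pi_{1,E}\times\pi_{2,E})$ is the product of $L(s,\pi_1\times\pi_2)$ with an entire function. So it is enough to verify the hypothesis of (2.3) over $E$.

\st{Lemma 2.4}{Let $\pi_1$ have even degree, with $\tilde\pi_1\simeq\pi_1\otimes\nu^{-1}$ for a moderate character $\nu$. Let $\pi_2$ have odd degree $n$. If $L(s,\pi_1\times\pi_2)$ has an exceptional zero, then there is a moderate character $\chi$ such that $\chi^2=\nu$ and $\pi_2\otimes\chi$ is self-dual with trivial central character.}

{\it Proof.} By complex conjugation the zero $\beta$ is also a zero of $L(s,\pi_1\times\tilde\pi_2\otimes\nu^{-1})$. Put $\Xi=\tilde\pi_1\boxplus\pi_2\boxplus(\tilde\pi_2\otimes\nu^{-1})$. Then $L^S(s,\Xi\times\tilde\Xi)$ vanishes to order at least $4$ at $\beta$, so by Lemma 1.2 it is not admissible of order $3$. Hence $\tilde\pi_2\simeq\pi_2\otimes\xi$, where $\xi=\nu|\cdot|^{-it}$ for some real $t$.

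The central character $\omega$ of $\pi_2$ satisfies $\omega^{-2}=\xi^n$, so $\log(2+|t|)\ll\fL$. Put $\chi=\omega^{-1}\xi^{-(n-1)/2}$. Then $\chi^2=\xi$ and $\omega\chi^n=1$. The forms $\pi_2\otimes\chi$ and $\pi_1\otimes\chi^{-1}|\cdot|^{-it/2}$ are self-dual, so $t=0$ by (2.2). \qed

\section{\bf Some consequences of functoriality}

Let $\sigma$ be a cusp form on $\GL(2)$. Its symmetric powers up to the fourth are automorphic ([GJ78], [KSh02a], [K03]). They are all cuspidal unless $\sigma$ is of {\it solvable polyhedral type}, that is, dihedral, tetrahedral or octahedral ([KSh02b]). An octahedral form becomes tetrahedral over a quadratic extension. A tetrahedral form is one whose symmetric square is cuspidal and has a cubic self-twist; it becomes dihedral over the corresponding cubic extension.

The exterior square of a cusp form on $\GL(4)$ is an isobaric sum of cusp forms ([K03]). All these lifts agree with the local Langlands correspondence at every place (see also [He09]). In particular their constituents are moderate when the original form is.

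For the rest of this section, $\Pi$ is a moderate self-dual cusp form on $\GL(5)$ with trivial central character, and $\sigma$ is not of solvable polyhedral type. We define $\rho_k$ as in Theorem D for $0\le k\le4$, omitting odd $k$ if $\omega_\sigma\ne1$, and assume that these forms are moderate. They are self-dual. We also assume that
$$
\Pi\not\simeq\rho_4.\leqno(3.1)
$$

For $v\notin S$ let $t_v\in{\rm SO}(5,\C)$ be the Satake parameter of $\Pi$. Choose $h_v\in\SL(2,\C)$ so that $\sym^kh_v$ is that of $\rho_k$. Given
$$
t={\rm diag}(a,b,1,b^{-1},a^{-1}),\qquad h={\rm diag}(\alpha,\alpha^{-1}),
$$
we put
$$
V=\tr t,\quad V_2=\tr\Lambda^2t,\quad\Theta=1+V+V_2,\quad\tau=\tr h,\quad U_j=\tr\sym^jh .
$$
With $X=a+a^{-1}$ and $Y=b+b^{-1}$ one has
$$
V=1+X+Y,\qquad\Theta=(2+X)(2+Y).\leqno(3.2)
$$
The pairs $(t_v^n,h_v^n)$, with $v\notin S$ and $n\ge1$, will be called {\it Satake points}. By unitarity $V,V_2,\tau$ are real at these points. So $X,Y$ are either both real or complex conjugate.

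\st{Lemma 3.3}{At every Satake point, $\Theta\ge0$.}

{\it Proof.} By [GRS11], $\Pi$ descends to a generic cusp form on ${\rm Sp}(4)$. Extend this to $\GSp(4)$ with a unitary central character $\nu$ ([HS12]), and transfer it to $\GL(4)$ ([AS06]). We obtain a unitary $\Sigma$ with $\Lambda^2(\Sigma)\otimes\nu^{-1}=1\boxplus\Pi$. By strong multiplicity one this holds at every place. For $v\notin S$ it shows that inertia and the Deligne $\SL(2)$ act by scalars in the parameter of $\Sigma_v$. Thus $\Sigma_v$ is a twist of a unitary unramified representation, with Satake parameter $g_v$ say. Now $g_v\otimes g_v^{-1}$ is conjugate to $1\oplus t_v\oplus\Lambda^2t_v$, and so $\Theta(t_v^n)=|\tr g_v^n|^2$. \qed

\medskip

To a character $\Phi$ we attach the Euler product $L^S(s,\Phi)$, whose logarithm is $\sum_{v\notin S}\sum_n\Phi(t_v^n,h_v^n)/(nq_v^{ns})$. We call $\Phi$ admissible if $L^S(s,\Phi)$ is admissible of order $p(\Phi)$, the multiplicity of the trivial character in $\Phi$. By (2.1) and (3.1), the characters
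$$
U_iU_j,\qquad VU_j,\qquad V^2\qquad(0\le i,j\le4)
$$
are admissible, with $p=\delta_{ij},\,0,\,1$ respectively. So is $V_2U_k$, with $p=0$, whenever Theorem D applies. Sums of admissible characters are admissible.

Let $\Phi_0$ be one of these characters, irreducible and non-trivial. Write $z(\Phi)$ for the number of times it is a summand of $\Phi$. Lemma 1.2 gives:

\medskip\noindent(3.4)\ {\it Suppose that $L^S(s,\Phi_0)$ has an exceptional zero. If $\Phi$ is a sum of boundedly many admissible characters, and $\Phi\ge0$ at every Satake point, then $z(\Phi)\le p(\Phi)$.}\medskip

We now state the conditions in Theorem D. Write $g^\circ$ for the matrix obtained from a diagonal matrix $g$ by dividing each entry by its absolute value. Put $g=\sym^3h^\circ$. Let $m_1,\dots,m_5$ be the multiplicities of the eigenvalue $1$ in
$$
\Lambda^2t^\circ\otimes g,\qquad t^\circ\otimes\Lambda^2g,\qquad t^\circ\otimes g,\qquad\Lambda^2t^\circ,\qquad g .
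$$
The conditions on $(t,h)$ are:
\begin{itemize}
\item[$(C_2)$] $1$ is a simple eigenvalue of $t^\circ$, and $t^\circ$ is not conjugate to $\sym^4h^\circ$;
\item[$(C_3)$] $m_1+2m_2+3m_3+4m_4+5m_5\le38$.
\end{itemize}
If either fails for $(t,h)$, it fails for $(t^n,h^n)$. So a condition that fails at all $v\notin S$ fails at all Satake points.

\st{Lemma 3.5}{At a Satake point where $(C_2)$ fails, one of the following holds:
\begin{itemize}
\item[(i)] $V\ge1$;
\item[(ii)] $|\tau|\le2$, $V=U_4$ and $\Theta=U_3^2$;
\item[(iii)] $\tau^2=1$, $V\le-1$ and $\Theta=V^2$.
\end{itemize}}

{\it Proof.} Suppose that $a$ or $b$ is positive real, say $a$. Then $X\ge2$, and $\Theta\ge0$ forces $Y\ge-2$. This gives (i).

Otherwise we may assume that $a/|a|=\gamma$ and $b/|b|=\gamma^2$, where $\gamma=\alpha^2/|\alpha|^2\ne\pm1$. Since $\tau$ is real, $|\alpha|=1$. If $X,Y$ are real, then $|a|=1$ and $2+X>0$. Hence $Y\ge-2$, and as $b$ is not positive, $|b|=1$. Thus $t$ is conjugate to $\sym^4h$, which gives (ii).

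If $X,Y$ are not real, then $b=\bar a^{\pm1}$. So $\gamma$ has order $3$ and $\tau^2=1$. With $r=|a|+|a|^{-1}\ge2$ we have $X+Y=-r$ and $XY=r^2-3$. Hence $V=1-r$ and $\Theta=(r-1)^2$. \qed

\st{Lemma 3.6}{If $\Theta=0$, $V=-\tau$ and $-1<\tau<2$, then $(C_3)$ holds.}

{\it Proof.} By (3.2) we may take $a=-1$ and $Y=1-\tau$. Then $|b|=|\alpha|=1$, neither $b$ nor $\alpha$ is $\pm1$, and $\alpha^3\ne1$. The eigenvalues are
\begin{align*}
t&:\ 1,-1,-1,b,\bar b; & \Lambda^2t&:\ 1,1,-1,-1,b,\bar b,-b,-b,-\bar b,-\bar b;\\
g&:\ \alpha^{\pm1},\alpha^{\pm3}; & \Lambda^2g&:\ 1,1,\alpha^{\pm2},\alpha^{\pm4}.
\end{align*}
Thus $m_4=2$ and $m_5=0$. If $\tau=1$, we may take $\alpha=e^{\pi i/3}$ and $b=i$. Then $(m_1,m_2,m_3)=(4,2,4)$ and the sum is $28$.

Let $\tau\ne1$. Then $b\ne\pm i$, so no eigenvalue of $\Lambda^2t$ has multiplicity above $2$, and $m_1\le8$. Since $\alpha^2$ and $\alpha^4$ are not both $-1$, we have $m_2\le2+4+2=8$. Finally $\alpha^3\neq\pm1$, so $m_3>2$ would require $\alpha,\alpha^3\in\{b,\bar b\}$. This means $\tau=1-\tau=\tau^3-3\tau$, which is impossible. The sum is therefore at most $8+16+6+8=38$. \qed

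\section{\bf Proof of Theorem A}

If $\pi$ is of solvable polyhedral type, it is dihedral over a tower of degree dividing $6$, unramified outside $S$. There $\Pi$ remains cuspidal, and it has no quadratic self-twist because its degree is odd. So (2.3) applies.

Otherwise, suppose there is an exceptional zero and apply Lemma 2.4 with $\nu=\omega_\pi$. Replace $\pi$ by $\sigma=\pi\otimes\chi^{-1}$ and $\Pi$ by $\Pi\otimes\chi$. It remains to prove the following.

\st{Proposition 4.1}{Let $\Pi,\sigma$ be as in section 3, with $\omega_\sigma=1$ and $\Pi\not\simeq\sym^4(\sigma)$. If one of them is tempered outside $S$, then $L(s,\Pi\times\sigma)$ has no exceptional zero.}

Assume that it has one. We apply (3.4) with $\Phi_0=V\tau$, using
$$
\tau^2=1+U_2,\qquad\tau^3=2U_1+U_3,\qquad\tau^4=2+3U_2+U_4 .
$$
Note that $(V+\tau)^2$ has $p=z=2$. The next two lemmas do not use temperedness.

\st{Lemma 4.2}{$(C_2)$ holds at some place $v\notin S$.}

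{\it Proof.} Suppose not, and consider
$$
\Phi=(5+4V)\,\tau^2(1+\tau)^2+16(V+\tau)^2 .
$$
Since $U_4=(\tau^2-\frac32)^2-\frac54$, we have $5+4V\ge0$ in cases (i) and (ii) of Lemma 3.5. In case (iii), $\Phi$ equals $16(V-1)^2$ if $\tau=-1$, and $4(2V+3)^2$ if $\tau=1$. So $\Phi\ge0$ at every Satake point. But
$$
\tau^2(1+\tau)^2=3+4U_1+4U_2+2U_3+U_4 .
$$
Hence $p(\Phi)=15+32=47$ and $z(\Phi)=16+32=48$, contrary to (3.4). \qed

\medskip

By Theorem D, $V_2U_k$ is now admissible for $k\le2$. Therefore
$$
N=\Theta(1+\tau)^2+(V+\tau)^2=\Theta(2+2U_1+U_2)+(V+\tau)^2
$$
is a sum of admissible characters, with $p(N)=z(N)=4$.

\st{Lemma 4.3}{$(C_3)$ holds at some place $v\notin S$.}

{\it Proof.} The triple $(V,\Theta,\tau)$ determines the eigenvalues of $t$ and $h$, and they depend on it continuously. So the set $\mathcal B$ of triples in $\R\times[0,\infty)\times\R$ at which $(C_3)$ fails is closed. We claim that for a large absolute integer $K$,
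$$
\Phi=2\tau^2+2V-3+KN=(2\tau^2-2\tau-3)+2(V+\tau)+KN
$$
is non-negative on $\mathcal B$.

Put $J=[-0.9,1.9]$. We always have $2(V+\tau)+3N\ge-\frac13$. For $\tau\notin J$ we have $2\tau^2-2\tau-3\ge0.42$, so $K\ge3$ suffices there. The set where $\tau\in J$ and $N\le1$ is compact. On it, $N$ vanishes only when $\Theta=0$ and $V=-\tau$, and such points lie outside $\mathcal B$ by Lemma 3.6. So $N$ has a positive lower bound on the part of $\mathcal B$ with $\tau\in J$, and the claim follows. The constant $K$ is computable, since all these sets are semialgebraic.

The negative constant in $\Phi$ is absorbed by the trivial summands of $KN$. We have $p(\Phi)=4K-1$ and $z(\Phi)=4K$. By (3.4), some Satake point lies outside $\mathcal B$. \qed

\medskip

{\it Proof of Proposition 4.1.} First let $\sigma$ be tempered outside $S$. Then $\tau\ge-2$ at every Satake point, so
$$
\Phi=\Theta\,(2+\tau)(1+\tau)^2=(1+V+V_2)(6+7U_1+4U_2+U_3)
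$$
is non-negative there. It is a sum of admissible characters, by Lemmas 4.2 and 4.3 and Theorem D. Since $p(\Phi)=6$ and $z(\Phi)=7$, this contradicts (3.4).

Next let $\Pi$ be tempered outside $S$. All Satake points then have $(X,Y,\tau)\in[-2,2]^2\times\R$. On this set consider
$$
H=1+\tau^6+7(5+4\tau)(\tau^2+\tau^4+2V\tau^2).
$$
It is positive for large $|\tau|$, so the subset where $H\le0$ is compact.

Suppose $N=0$. Then $V=-\tau$, and either $\tau=-1$ or $\Theta=0$. In the second case (3.2) gives $V\le1$. So in both cases $\tau\ge-1$, and
$$
H=1+\tau^6+7(5+4\tau)\tau^2(1-\tau)^2\ge1 .
$$
By compactness, $H+KN\ge0$ for an absolute integer $K$.

Now $H$ is a sum of admissible characters, as one sees by writing $\tau^5=\tau^2\tau^3$ and $\tau^6=\tau^3\tau^3$. We have $p(H)=1+5+7\cdot5\cdot3=111$ and $z(H)=7\cdot8\cdot2=112$. So $H+KN$ contradicts (3.4). This proves Proposition 4.1, and with it Theorem A. \qed

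\medskip

\noindent{\bf Remark 4.4} Without temperedness, $\Theta(2+\tau)(1+\tau)^2$ can be very negative at places where $-\tau$ and $\Theta$ are both large. The natural term with which to compensate is $\Theta\tau^4$. It would require Theorem D for $k=4$, and the corresponding Dynkin diagram is the affine diagram of $E_8$.

\section{\bf Proof of Theorem B}

Assume that $L(s,\Sigma\times\pi)$ has an exceptional zero, and put $\Pi=\Pi_\Sigma$. This is self-dual with trivial central character. Self-twists of $\Sigma$ have order dividing $4$, and those of $\pi$ have order dividing $3$. So by (2.3), $\Sigma$ has no non-trivial self-twist.

It follows that $\Pi$ is cuspidal. Otherwise it has a constituent of degree at most $2$, with central character $\psi^{-1}$ say. In the identity
$$
L^S(s,\Sigma\times\tilde\Sigma\otimes\psi)=L^S(s,\psi)\,L^S(s,\Pi\otimes\psi)\,L^S(s,\Pi;\Lambda^2\otimes\psi),
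$$
the last two factors then break up into Rankin--Selberg $L$-functions of cusp forms. None of these vanishes at $s=1$, and one is $\zeta_F^S(s)$. The left side has only a simple pole when $\psi=1$. So $\psi$ is a non-trivial self-twist of $\Sigma$, a contradiction.

By Lemma 2.4 we may assume that $\Sigma$ is self-dual, and that $\pi$ is self-dual with trivial central character. The twist does not change $\Pi$. By [Ra14], $\pi=\rho_2$ for some non-dihedral $\sigma$. The local parameters of $\rho_4$ are obtained from those of $\pi$, so the constituents of $\rho_4$ are moderate.

If $\sigma$ is tetrahedral or octahedral, then $\pi$ has a cubic self-twist over an extension of degree at most $2$, unramified outside $S$. There $\Sigma$ remains cuspidal, and this contradicts (2.3). Outside the case excluded in the theorem, we are therefore in the situation of section 3, with even $k$ only.

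Enlarge each Satake point by the corresponding power of the Satake parameter of $\Sigma$, and let $x$ be its trace. Then $x$ is real and $x^2=\Theta$. Write
$$
U=U_2=\tau^2-1,\qquad w=x+U,\qquad\text{so that}\quad U^2=1+U+U_4 .
$$
The characters $x,xU,xU_4,x^2$ are admissible by (2.1). We apply (3.4) with $\Phi_0=xU$. Note that $p(w^2)=z(w^2)=2$.

\st{Lemma 5.1}{$(C_2)$ holds at some place $v\notin S$.}

{\it Proof.} Suppose not. Put $y=4U_4+5=(2U-1)^2$ and
$$
H=3V(4U_4+5)+4U(x+1)=(3V-1)y+1+4Uw .
$$
Then $p(H)=0$ and $z(H)=4$. To contradict (3.4), we show that $H+Kw^2\ge0$ in each case of Lemma 3.5, for an absolute integer $K$.

In case (i),
$$
H\ge2(2U-1)^2+2(2U-1)w+1+2w\ge-\tfrac32w^2 .
$$
In case (iii), $U=0$ and $|w|=-V\ge1$, so $H=3V\ge-3w^2$.

In case (ii) the point $(U,V,x)$ lies on the compact curve
$$
-1\le U\le3,\qquad V=U^2-U-1,\qquad x^2=(1+U)(U-1)^2 .
$$
It suffices to check that $H>0$ where $w=0$. There $U^3-2U^2-U+1=0$. So, to three decimals, $(U,V)$ is one of
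$$
(-0.802,\,0.445),\qquad(0.555,\,-1.247),\qquad(2.247,\,1.802).
$$
At the first and last points $3V>1$, so $H\ge1$. At the second $y<0.02$, so $H>0.9$. \qed

\medskip

By Theorem D, $x^2(1+U)=(1+V+V_2)(1+U)$ is now admissible, with $p=1$. Since $1+U=\tau^2\ge0$, the function
$$
\Phi=8(1+U)w^2+(4w-U-U^2)^2
$$
is non-negative at every Satake point. Expanding, and using $U+U^2=1+2U+U_4$, we get
$$
\Phi=8x^2(1+U)+8x(1+2U+U_4)+16w^2+(1+2U+U_4)^2 .
$$
Thus $p(\Phi)=8+32+6=46$ and $z(\Phi)=16+32=48$. This contradicts (3.4), and proves Theorem B. \qed

\section{\bf Proof of Corollary C}

Normalize $\pi$ so that its central character has finite order. It is tempered by [Bl06]. As in section 4, an exceptional zero leads to a pair $(\sigma,\Pi)$ of self-dual forms with trivial central characters. Here $\sigma=\pi\otimes\chi^{-1}$ is not of solvable polyhedral type, and $\chi^2=\omega_\pi$. Proposition 4.1 forces $\Pi\simeq\sym^4(\sigma)$.

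The $L$-function is then $L(s,\sym^4(\pi)\times\pi\otimes\chi^{-5})$, with $\chi$ moderate and of finite order. By [Th25, Theorem 1.1], for non-dihedral $\pi$ as in the corollary, no twist of $L(s,\sym^m(\pi)\times\sym^n(\pi))$ by a ray class character has an exceptional zero when $m\neq n$. This is a contradiction. \qed

\section{\bf Proof of Theorem D}

This section uses (2.1) and Lemma 3.3. It does not use (3.1) or sections 4--6.

Let $G$ be the split adjoint group of type $D_5,E_6,E_7,E_8$ for $k=0,1,2,3$ respectively. Let $P=MN$ be a maximal parabolic subgroup with $M$ of type $A_4\times A_k$. The center of $M$ is ${\mathbb G}_m$, with quotient ${\rm PGL}(5)\times{\rm PGL}(k+1)$. So $\Pi\otimes\rho_k$ pulls back to a unitary cuspidal representation $\vartheta$ of $M(\A_F)$. Its Satake parameters $e_v=(t_v,\sym^kh_v)$ lie in the derived group $\SL(5)\times\SL(k+1)$ of $\hat M$.

Give the roots of $\hat G$ squared length $2$. Let $\varpi$ be the fundamental coweight attached to $P$, and call $\langle\eta,\varpi\rangle$ the {\it level} of a root $\eta$. The root spaces of level $j\ge1$ form a representation $r_j$ of $\hat M$. Write $\mathsf A,\mathsf B$ for the standard representations of $\SL(5),\SL(k+1)$. The $r_j$ are as follows ([La71], [Sh88]).
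$$
\begin{array}{c|ccccc}
k&r_1&r_2&r_3&r_4&r_5\\ \hline
0&\Lambda^2\mathsf A\\
1&\Lambda^2\mathsf A\otimes\mathsf B&\mathsf A^*\\
2&\Lambda^2\mathsf A\otimes\mathsf B&\mathsf A^*\otimes\mathsf B^*&\mathsf A\\
3&\Lambda^2\mathsf A\otimes\mathsf B&\mathsf A^*\otimes\Lambda^2\mathsf B&\mathsf A\otimes\mathsf B^*&\Lambda^2\mathsf A^*&\mathsf B
\end{array}
$$
Our forms are self-dual, so the stars may be ignored.

Let $I(s)$ be the representation induced from $\vartheta$ twisted by $s\varpi$. We realize it on functions on the standard maximal compact subgroup $\mathbf K$, with the $L^2$ norm. Let
$$
\mathcal M(s)f(g)=\int_{N'(\A_F)}f_s(w_0^{-1}ng)\,dn
$$
be the standard intertwining operator, where $P'=M'N'$ is the standard parabolic conjugate to the opposite of $P$. On vectors spherical outside $S$, the places outside $S$ contribute the factor
$$
c(s)=\prod_j\frac{L^S(js,\vartheta;r_j)}{L^S(1+js,\vartheta;r_j)}.\leqno(7.1)
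$$

We recall two facts about Eisenstein series. First, the poles of $\mathcal M(s)$ in $\Re s>0$ are real, occur only if $P'=P$, and give non-zero square integrable residues ([MW95, IV.3]). Second, let $s=u+iy$ with $u>0$ and $y\ne0$. The Maass--Selberg relation ([Ar80, \S4]) expresses the squared norm of the truncated Eisenstein series as
$$
\frac{e^{2uT}\|f\|^2-e^{-2uT}\|\mathcal M(s)f\|^2}{2u}
$$
plus a term of absolute value at most $\|f\|\,\|\mathcal M(s)f\|/|y|$. The truncation parameter $T$ can be fixed in terms of $G$ and $F$ alone. As the norm is non-negative, solving the quadratic inequality gives
$$
\|\mathcal M(s)f\|\le e^{2uT}\big(1+2u/|y|\big)\|f\|.\leqno(7.2)
$$

\st{Lemma 7.3}{Suppose that $\mathcal M(s)f$ is holomorphic in $\Re s>19/20$ for every $\mathbf K$-finite $f$ that is spherical outside $S$. Then $c(s)$ is holomorphic there, and is bounded by $e^{O(\fL)}$ for $|s-1|\le1/50$.}

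{\it Proof.} On a circle of radius $r$ about a real point $u_0$, we have $|(s-u_0)^2-r^2|=2r|\Im s|$. Multiply $\mathcal M(s)f$ by this quadratic polynomial, and use (7.2) and the maximum principle. It follows that, on vectors spherical outside $S$, $\mathcal M(s)$ extends to a holomorphic family of bounded operators in $\Re s>19/20$. These commute with $\mathbf K$ and have norm $O(1)$ for $|s-1|\le1/50$.

We apply them to a particular section $f_s=\otimes_v f_{v,s}$. Outside $S$ take the normalized spherical vector. For $v\in S$, let $f_{v,s}$ be supported on $Pw_0^{-1}N'$, with
$$
f_{v,s}(w_0^{-1}n)=\phi_v(n)\,\xi_v,\qquad\int_{N'(F_v)}\phi_v=1,
$$
where $\xi_v$ is a unit vector of $\vartheta_v$. Then
$$
(\mathcal M(s)f_s)(1)=\kappa\,c(s)\,\xi,\leqno(7.4)
$$
where $\xi=\otimes_v\xi_v$ is a unit vector and $\kappa>0$ depends only on the measures. This holds for large $\Re s$, and so continues $c(s)$ holomorphically to $\Re s>19/20$.

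For finite $v\in S$, let $n_v$ be one more than the sum of the conductor exponents of $\Pi_v$ and $\rho_{k,v}$. Take for $\xi_v$ the tensor product of the new vectors. It is fixed by the principal congruence subgroup of $M$ of level $n_v$. Take for $\phi_v$ the normalized characteristic function of the congruence subgroup of $N'$ of the same level. By the Iwahori factorization, $f_{v,s}$ is fixed by the principal congruence subgroup of $G$ of level $n_v$. The index of that subgroup in $\mathbf K_v$, and the supremum of $\|f_{v,s}\|$ on $\mathbf K_v$, are both $q_v^{O(n_v)}$. The product of these quantities over $v$ is $e^{O(\fL)}$.

For archimedean $v$, fix a smooth compactly supported $\phi_v$, and take $\xi_v$ in a minimal $K$-type of $\vartheta_v$. Then $\xi_v$ is an eigenvector of the Casimir operators of $M(F_v)$ and of its maximal compact subgroup. Both eigenvalues are polynomially bounded in the Langlands parameters. By ellipticity, every derivative of $\xi_v$ of bounded order therefore has norm $e^{O(\fL)}$. On $\mathbf K_v$, the function $f_{v,s}$ is supported in a fixed compact part of the open cell. So its derivatives of bounded order are also $e^{O(\fL)}$ for $|s-1|\le1/50$.

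Let $\Delta\ge0$ be the Laplacian of $\mathbf K_\infty$, and $d$ a large fixed integer. Sobolev's inequality on $\mathbf K_\infty$, together with the bound on the level, gives
$$
\|(\mathcal M(s)f_s)(1)\|\le e^{O(\fL)}\,\|\mathcal M(s)(1+\Delta)^df_s\|\le e^{O(\fL)} .
$$
Now use (7.4). \qed

\st{Lemma 7.5}{Let $s>0$ be a pole of $\mathcal M$ on a $\mathbf K$-finite vector spherical outside $S$. Let $v\notin S$, and write $e_v=e_v^\circ\,q_v^{-\mu}$ with $\mu$ real. Let $\mathcal R$ be the set of roots $\eta$ of $\hat G$ with $\eta(e_v^\circ)=1$. Then for every real vector $\lambda$,
$$
|\langle\mu+s\varpi,\lambda\rangle|\ \le\ \frac14\sum_{\eta\in\mathcal R}|\langle\eta,\lambda\rangle| .
$$}

{\it Proof.} The residue generates a unitary representation with a non-zero vector that is spherical at $v$. So the spherical representation of $G(F_v)$ with parameter $e_v^\circ q_v^{-\mu-s\varpi}$ is unitary.

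As $\hat G$ is simply connected, the centralizer of $e_v^\circ$ is connected, and its root system is $\mathcal R$. We apply the reduction to real infinitesimal character of Barbasch and Moy ([BM89], [BM93]). It says that our representation is unitary if and only if the spherical representation with parameter $q_v^{-\mu-s\varpi}$ is unitary for the split group whose dual is this centralizer.

A unitary spherical representation has a bounded spherical function. By Macdonald's theorem ([Ma71]), $\mu+s\varpi$ therefore lies in the convex hull of the vectors $\frac12\sum_{\eta\in\mathcal R^+}\eta$, where $\mathcal R^+$ runs over the positive systems of $\mathcal R$. Pair with $\lambda$. \qed

\st{Lemma 7.6}{Under the hypotheses of Theorem D, there is no such pole with $s>19/20$.}

{\it Proof.} For $k=0,1$ the opposition involution of the Dynkin diagram moves the vertex defining $P$. So $P'\ne P$, and there is no pole.

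Let $k=3$, and let $(C_3)$ hold at $v$. Take $\lambda=\varpi$ in Lemma 7.5. We have $\langle\mu,\varpi\rangle=0$ and $\langle\varpi,\varpi\rangle=20$. By the table, $\mathcal R$ has $m_j$ roots of each of the levels $\pm j$. Hence $20s\le\frac12\sum_j jm_j\le19$.

Let $k=2$, and let $(C_2)$ hold at $v$. Let $\epsilon_i$ $(|i|\le2)$ and $\delta_l$ $(|l|\le1)$ be the weights of $\mathsf A$ and $\mathsf B$. Number them so that their values on $e_v^\circ$ are
$$
x_0=1,\quad x_{\pm1}=a^{\pm1},\quad x_{\pm2}=b^{\pm1};\qquad y_0=1,\quad y_{\pm1}=\gamma^{\pm1},
$$
and so that $\epsilon_0,\delta_0$ vanish on $\mu$. Here $a,b,\gamma$ have absolute value $1$, and $a,b\ne1$ by $(C_2)$.

The roots of levels $1,2,3$ have weights $\epsilon_i+\epsilon_j+\delta_l$ $(i\ne j)$, $-\epsilon_i-\delta_l$ and $\epsilon_i$ respectively. Those of level $0$ are $\epsilon_i-\epsilon_j$ and $\delta_l-\delta_m$. Since $\langle\varpi,\varpi\rangle=15/2$, the inner product of roots of levels $j,j'$ is $2jj'/15$ plus the inner product of their weights. For the latter, $\langle\epsilon_i,\epsilon_j\rangle$ is $4/5$ or $-1/5$, and $\langle\delta_l,\delta_m\rangle$ is $2/3$ or $-1/3$, according as the indices agree or not.

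Let $\eta_3$ be the root of level $3$ and weight $\epsilon_0$. Let $\eta_2$ be the root of level $2$ and weight $-\epsilon_0-\delta_0$. Both lie in $\mathcal R$ and are orthogonal to $\mu$. In the following list the indices $i,j,l$ are non-zero. Up to sign,
\begin{itemize}
\item the other roots not orthogonal to $\eta_3$ take the values $x_i$ or $x_iy_l$ on $e_v^\circ$;
\item the other roots not orthogonal to $\eta_2$ take the values $x_i$, $y_l$, or $x_ix_jy_l$ with $i\ne j$.
\end{itemize}

Suppose that both lists contain the value $1$. From the first we may assume that $a=\gamma$, and so $\gamma\ne1$. From the second, $ab$ or $ab^{-1}$ is then $\gamma^{\pm1}$. As $b\ne1$, this gives $b=\gamma^{\pm2}$. Thus $t_v^\circ$ is conjugate to $\sym^4h_v^\circ$, contrary to $(C_2)$.

So for $j=2$ or $j=3$, the root $\eta_j$ is orthogonal to every root of $\mathcal R$ except $\pm\eta_j$. Taking $\lambda=\eta_j$ in Lemma 7.5 gives $js\le1$. \qed

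\medskip

{\it Proof of Theorem D} (concluded). By Lemmas 7.3 and 7.6, $c(s)$ is admissible of order $0$. By (7.1),
$$
L^S(s,\vartheta;r_1)=c(s)\prod_{j\ge1}L^S(1+js,\vartheta;r_j)\Big/\prod_{j\ge2}L^S(js,\vartheta;r_j).
$$
It suffices to show that the logarithms of the $L$-functions on the right converge absolutely in $\Re s>19/20$, and are $O(\fL)$ there. By [LRS99], the Satake eigenvalues of a cusp form on $\GL(n)$ have absolute value at most $q_v^{1/2-1/(n^2+1)}$.

For $k=0$ the only factor is $L^S(1+s,\Pi;\Lambda^2)$. Its eigenvalues are at most $q_v^{12/13}$, and $12/13<19/20$. This proves the theorem for $k=0$.

It follows that $1+V^2+\Theta$ is admissible. It is non-negative by Lemma 3.3. Taking the logarithm of its Euler product at $s=1.01$, we get
$$
\sum_{v\notin S}\sum_{n\ge1}\frac{(1+V^2+\Theta)(t_v^n)}{n\,q_v^{1.01\,n}}\ \ll\ \fL .
$$

Now let $k\ge1$. Apply [LRS99] to the symmetric powers of $\sigma$ up to the fourth. It shows that the eigenvalues of $e_v$ on $\mathsf B$ and $\Lambda^2\mathsf B$ are less than $q_v^{1/2}$ in absolute value. Since $|V_2|\le1+|V|+\Theta$, the table gives
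$$
|\tr r_j(e_v^n)|\ll q_v^{n/2}\,(1+V^2+\Theta)(t_v^n).
$$
All the arguments in question have real part greater than $1.9$, so the required bound follows. \qed

\section*{\bf Bibliography}

\begin{description}
\item[{[Ar80]}] J.~Arthur, \emph{A trace formula for reductive groups II}, Compositio Math. {\bf 40} (1980).
\item[{[AC89]}] J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies {\bf 120} (1989).
\item[{[AS06]}] M.~Asgari and F.~Shahidi, \emph{Generic transfer from $\GSp(4)$ to $\GL(4)$}, Compositio Math. {\bf 142} (2006).
\item[{[Ba97]}] W.~Banks, \emph{Twisted symmetric-square $L$-functions and the nonexistence of Siegel zeros on $\GL(3)$}, Duke Math. J. {\bf 87} (1997).
\item[{[BM89]}] D.~Barbasch and A.~Moy, \emph{A unitarity criterion for $p$-adic groups}, Invent. Math. {\bf 98} (1989).
\item[{[BM93]}] D.~Barbasch and A.~Moy, \emph{Reduction to real infinitesimal character in affine Hecke algebras}, J. Amer. Math. Soc. {\bf 6} (1993).
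\item[{[Bl06]}] D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in Noncommutative geometry and number theory, Vieweg (2006).
\item[{[BH97]}] C.~Bushnell and G.~Henniart, \emph{An upper bound on conductors for pairs}, J. Number Theory {\bf 65} (1997).
\item[{[GJ78]}] S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. {\bf 11} (1978).
\item[{[GL06]}] S.~Gelbart and E.~Lapid, \emph{Lower bounds for $L$-functions at the edge of the critical strip}, Amer. J. Math. {\bf 128} (2006).
\item[{[GRS11]}] D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific (2011).
\item[{[GHL94]}] D.~Goldfeld, J.~Hoffstein and D.~Lieman, \emph{An effective zero-free region}, Ann. of Math. {\bf 140} (1994).
\item[{[He09]}] G.~Henniart, \emph{Sur la fonctorialit\'e, pour $\GL(4)$, donn\'ee par le carr\'e ext\'erieur}, Moscow Math. J. {\bf 9} (2009).
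\item[{[HS12]}] K.~Hiraga and H.~Saito, \emph{On $L$-packets for inner forms of $SL_n$}, Mem. Amer. Math. Soc. {\bf 215} (2012).
\item[{[HRa95]}] J.~Hoffstein and D.~Ramakrishnan, \emph{Siegel zeros and cusp forms}, IMRN (1995), no.~6.
\item[{[HT22]}] P.~Humphries and J.~Thorner, \emph{Towards a $\GL_n$ variant of the Hoheisel phenomenon}, Trans. Amer. Math. Soc. {\bf 375} (2022).
\item[{[K99]}] H.~Kim, \emph{Langlands--Shahidi method and poles of automorphic $L$-functions: application to exterior square $L$-functions}, Canad. J. Math. {\bf 51} (1999).
\item[{[K03]}] H.~Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. {\bf 16} (2003).
\item[{[KSh02a]}] H.~Kim and F.~Shahidi, \emph{Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, Ann. of Math. {\bf 155} (2002).
\item[{[KSh02b]}] H.~Kim and F.~Shahidi, \emph{Cuspidality of symmetric powers with applications}, Duke Math. J. {\bf 112} (2002).
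\item[{[La71]}] R.~P.~Langlands, \emph{Euler products}, Yale University Press (1971).
\item[{[Lu23]}] W.~Luo, \emph{Non-existence of Siegel zeros for cuspidal functorial products on $\GL(2)\times\GL(3)$}, Proc. Amer. Math. Soc. {\bf 151} (2023).
\item[{[LRS99]}] W.~Luo, Z.~Rudnick and P.~Sarnak, \emph{On the generalized Ramanujan conjecture for $\GL(n)$}, Proc. Sympos. Pure Math. {\bf 66}, part 2 (1999).
\item[{[Ma71]}] I.~G.~Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras (1971).
\item[{[MW95]}] C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge (1995).
\item[{[O26]}] OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint (2026).
\item[{[Ra14]}] D.~Ramakrishnan, \emph{An exercise concerning the selfdual cusp forms on $\GL(3)$}, Indian J. Pure Appl. Math. {\bf 45} (2014).
\item[{[RW03]}] D.~Ramakrishnan and S.~Wang, \emph{On the exceptional zeros of Rankin--Selberg $L$-functions}, Compositio Math. {\bf 135} (2003); arXiv:math/0108054.
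\item[{[Sh81]}] F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. {\bf 103} (1981).
\item[{[Sh88]}] F.~Shahidi, \emph{On the Ramanujan conjecture and finiteness of poles for certain $L$-functions}, Ann. of Math. {\bf 127} (1988).
\item[{[Th25]}] J.~Thorner, \emph{Exceptional zeros of Rankin--Selberg $L$-functions and joint Sato--Tate distributions}, IMRN (2025).
\item[{[TZ26]}] J.~Thorner and S.~Zhao, \emph{Landau--Siegel zeros of Rankin--Selberg $L$-functions}, arXiv:2601.04189.
\item[{[Ti86]}] E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford (1986).
\end{description}

\end{document}
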